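\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fA}{\mathfrak A}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{coro}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Lifting graph $C^*$-algebra isomorphisms]{Lifting graph $C^*$-algebra isomorphisms to Leavitt path algebras, up to one compact correction}
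\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every isomorphism between simple purely infinite Cuntz--Krieger algebras is homotopic to one that is either an isomorphism of the Leavitt path algebras, or is algebraic on all generators but one. In the second case the remaining generator goes to an algebraic element plus an explicit correction, built from rational matrices with singular values $O(1/n)$. In particular we obtain a formula for an isomorphism between $\cO_2$ and its Cuntz splice, and a proof of R\o rdam's classification theorem that uses no intertwining argument. The construction is a graph move that changes the sign of one row of $I-A_E$, modulo the other rows. For arbitrary finite graphs it replaces both the Cuntz splice and the Pulelehua move in the classification of Eilers, Restorff, Ruiz and S\o rensen.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

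Let $E$ be a finite directed graph with adjacency matrix $A_E$, and put $B_E=A_E-I$. Its complex Leavitt path algebra $L(E)$ is the universal $*$-algebra on orthogonal projections $p_k$ $(k\in E^0)$ and elements $e=p_{s(e)}ep_{r(e)}$ $(e\in E^1)$, subject to $e^*f=\delta_{e,f}\,p_{r(e)}$ and to $p_k=\sum_{s(e)=k}ee^*$ at each \emph{regular} vertex $k$, that is, each vertex which emits an edge. Its completion is $C^*(E)$. Call $E$ \emph{spi} if these algebras are simple and purely infinite, and call a $*$-isomorphism $C^*(E)\to C^*(F)$ \emph{algebraic} if it maps $L(E)$ onto $L(F)$.

By R\o rdam's theorem \cite{ror}, the pair $(K_0,[1])$ classifies the $C^*$-algebras of spi graphs. The algebraic Kirchberg--Phillips question asks whether it also classifies their Leavitt path algebras. It does among graphs with the same value of $\det(I-A_E)$ \cite{alps}. When the determinants have opposite signs, as for $\cO_2$ and its Cuntz splice $\cO_{2-}$, no isomorphism preserves the diagonal \cite{mm}, and there is no $*$-isomorphism between the integral forms of these two algebras \cite{js}. The strongest positive result we know of is due to Corti\~nas \cite[Theorem 1.1]{cor}, building on \cite{cm}: each isomorphism $C^*(E)\to C^*(F)$ is homotopic to the completion of a $*$-homomorphism $L(E)\to L(F)$ which is a polynomial homotopy equivalence. That theorem does not assert that either the homomorphism or its completion is bijective. The isomorphism $\cO_2\cong\cO_{2-}$ itself is obtained in \cite{ror} by approximate intertwining, which does not tell where the generators go.

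In this article we lift isomorphisms to isomorphisms, at the cost of correcting a single generator. Call a bounded operator between spaces $\ell^2(I)$, with $I$ countable, \emph{admissible} if its matrix is rational and has finitely many nonzero entries in each row and column. Let $\cI$ be the class of admissible operators whose singular values are $O(1/n)$; they lie in every Schatten class $\cL^p$ with $p>1$. Let $c$ be a partial isometry in a $C^*$-algebra $\fA$ with $cc^*\le c^*c$, and put $q=c^*c-cc^*$. The partial isometries $c^nq$ have orthogonal ranges. Hence for $y\in q\fA q$ and a compact operator $K$ on $\ell^2(\N)$, where $\N=\{0,1,\dots\}$, the square partial sums of
\begin{equation}\label{eq:op}
\langle K,y\rangle_c=\sum_{i,j\ge 0}K_{ij}\,c^i\,y\,(c^*)^j
\end{equation}
converge in norm. For a $*$-subalgebra $R\ni q$, write $J(c,R)$ for the complex span of the elements \eqref{eq:op} with $K\in\cI$ and $y\in qRq$.

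\begin{thm}\label{intro:lift}
Let $E$ and $F$ be finite spi graphs and let $\xi:C^*(E)\to C^*(F)$ be a unital $*$-homomorphism which is bijective on $K$-theory, for example an isomorphism. Then $\xi$ is homotopic to a $*$-isomorphism $\theta$ of one of the following two kinds.
\begin{itemize}
\item[a)] $\theta$ is algebraic.
\item[b)] $L(E)$ is generated by a $*$-subalgebra $R$ and one partial isometry $c$ as above, $L(F)$ is generated by a $*$-subalgebra $R'$ and one such partial isometry $d$, and
\[
\theta(R)=R',\qquad \theta(J(c,R))=J(d,R'),\qquad \theta(c)-d^*\in J(d,R').
\]
\end{itemize}
\end{thm}

The isomorphisms of kind b) are composites of algebraic isomorphisms with a single one coming from the following construction, which needs no simplicity hypothesis. Let $E$ be a finite graph, $c$ a loop at a vertex $v$, and $a\ge0$ the row of $B_E$ at $v$. Let $m\in\N^{E^0}$ be a row vector supported on regular vertices other than $v$, and suppose that
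\begin{equation}\label{eq:flipcond}
a':=mB_E-a\ \ge 0\qquad\text{and}\qquad\supp m\subset\supp a\subset\supp a'.
\end{equation}
Let $F$ be obtained from $E$ by changing the edges emitted by $v$, so that the row of $B_F$ at $v$ is $a'$, and let $d$ be a loop of $F$ at $v$. We say that $F$ is a \emph{flip} of $E$. Note that $\det(I-A_F)=-\det(I-A_E)$. Let $R_E\subset L(E)$ be the $*$-subalgebra generated by the vertices, the edges not emitted by $v$, and the paths $c^ne$ with $n\ge0$, $s(e)=v$ and $e\ne c$. Define $R_F\subset L(F)$ in the same way, using $d$.

\begin{thm}\label{intro:flip}
If $F$ is a flip of $E$, then formula \eqref{eq:formula} defines a $*$-isomorphism $\theta:C^*(E)\to C^*(F)$. It fixes the vertices and the edges not emitted by $v$, and it satisfies b) of Theorem \ref{intro:lift} with $R=R_E$ and $R'=R_F$.
\end{thm}

A flip between two graphs with two vertices gives $\cO_{2-}\cong\cO_2$ (Example \ref{ex:o2}); we know of no earlier formula for such an isomorphism. Flips also suffice beyond the simple case. Eilers, Restorff, Ruiz and S\o rensen \cite{errs} proved that stable isomorphism of unital graph $C^*$-algebras is generated by six moves. Four of them, (S), (R), (O) and (I), are implemented by $*$-isomorphisms between the stabilized Leavitt path algebras $M_\infty L(-)$ \cite{crs}. For the other two, the Cuntz splice (C) and the Pulelehua move (P), the isomorphisms of \cite{splice,errs} come from classification theory.

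\begin{thm}\label{intro:general}
Two finite graphs have stably isomorphic $C^*$-algebras if and only if they are related by a finite sequence of moves {\rm(S), (R), (O), (I)}, flips, and their inverses.
\end{thm}

Thus the algebraic Kirchberg--Phillips question has a positive answer once countably many explicit operations are added to those of a $*$-algebra. Given a set $\cS\subset\cI$ of operators on $\ell^2(\N)$ and a $*$-subalgebra $A$ of a $C^*$-algebra, let $A^\sharp$ be the smallest $*$-subalgebra that contains $A$ and is closed under the operations $(c,y)\mapsto\langle K,y\rangle_c$, $K\in\cS$.

\begin{coro}\label{intro:closure}
There is a countable set $\cS$ with the following properties.
\begin{itemize}
\item[i)] If $E$ and $F$ are finite spi graphs with isomorphic pairs $(K_0,[1])$, then $L(E)^\sharp\cong L(F)^\sharp$. Moreover, every isomorphism $C^*(E)\to C^*(F)$ is homotopic to one that maps $L(E)^\sharp$ onto $L(F)^\sharp$.
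\item[ii)] If $E$ and $F$ are finite graphs with stably isomorphic $C^*$-algebras, then some isomorphism $\cK\otimes C^*(E)\to\cK\otimes C^*(F)$ maps $(M_\infty L(E))^\sharp$ onto $(M_\infty L(F))^\sharp$.
\end{itemize}
The algebra $L(E)^\sharp$ is $\sigma$-compact, and so is meagre in $C^*(E)$ unless the latter is finite dimensional.
\end{coro}

We do not answer the question for the algebras $L(E)$ themselves. That is, we do not decide whether alternative b) of Theorem \ref{intro:lift} can be avoided.

The main tool is the fact that the unilateral shift absorbs the bilateral shift modulo compact operators. This is due to Deddens and Stampfli \cite{ds} and is a special case of the Brown--Douglas--Fillmore theorem \cite{bdf}; the effective version we need follows from Berg's interchange technique \cite{berg}. A loop $c$ acts on the paths $c^ne$ as a sum of unilateral shifts, and the row $a$ lists their Fredholm indices, up to sign. Absorption lets us pass through sums of forward and backward shifts, and so reach rows with negative entries. Replacing $c$ by $c^*$ then restores positivity. The description of $C^*(E)$ behind this is an instance of Pimsner's construction \cite{pim}. The algebra $R_E$ belongs to a graph with an infinite emitter, and it was S\o rensen \cite{sor} who found that the determinant plays no role for such graphs in the simple case. The point here is that the isomorphism $R_E\cong R_F$ can be chosen so as to extend to $C^*(E)$. Neither R\o rdam's theorem nor that of Kirchberg and Phillips is used.

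The article is organized as follows. Section \ref{sec:pairs} describes the edges at a vertex in terms of an essentially unitary operator, and shows how that operator may be changed. Theorem \ref{intro:flip} is proved in Section \ref{sec:flip} and Theorem \ref{intro:lift} in Section \ref{sec:spi}. Section \ref{sec:general} contains the proofs of Theorem \ref{intro:general} and Corollary \ref{intro:closure}. The absorption lemma is proved in Appendix \ref{sec:shift}.

\section{The edges at a vertex as an essentially unitary operator}\label{sec:pairs}

In this section we fix a finite graph $E$, a vertex $v$, and a $C^*$-algebra $\fA$. We also fix a \emph{partial family} in $\fA$. By this we mean elements $p_k$ $(k\in E^0)$ and $e$ $(s(e)\ne v)$ which satisfy all those relations of $L(E)$ that do not involve the edges emitted by $v$.

A \emph{system} is a family $X=(X_k)_{k\in E^0}$ of bounded operators on spaces $H_k=\ell^2(I_k)$, such that $1-X_k^*X_k$ and $1-X_kX_k^*$ are compact. The sets $I_k$ are countable and may be empty. A \emph{frame} is a family of linear maps $\tau:H_k\to p_v\fA p_k$ such that
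\[
\tau(\xi)^*\tau(\eta)=\delta_{k,l}\,\langle\xi,\eta\rangle\,p_k\qquad(\xi\in H_k,\ \eta\in H_l).
\]
For $y\in p_k\fA p_l$, the assignment $|\xi\rangle\langle\eta|\mapsto\tau(\xi)y\tau(\eta)^*$ extends to a linear map $K\mapsto\tau_*(K,y)$ on the compact operators $H_l\to H_k$, of norm at most $\|y\|$. For a family $K=(K_k)$ of compact operators on the $H_k$, put $\tau_*(K)=\sum_k\tau_*(K_k,p_k)$. This defines a $*$-homomorphism. An \emph{$X$-pair} is a frame $\tau$ together with an element $x\in p_v\fA p_v$ such that
\begin{equation}\label{eq:pair}
\begin{aligned}
x\,\tau(\xi)&=\tau(X\xi),& p_v-x^*x&=\tau_*(1-X^*X),\\
x^*\tau(\xi)&=\tau(X^*\xi),& p_v-xx^*&=\tau_*(1-XX^*).
\end{aligned}
\end{equation}
The two relations on the left imply that
\begin{equation}\label{eq:mult}
x\,\tau_*(K)=\tau_*(XK)\qquad\text{and}\qquad\tau_*(K)\,x=\tau_*(KX).
\end{equation}
To keep track of algebraic information, let $R(\tau)$ be the $*$-algebra generated by the partial family and the values of $\tau$ on the standard basis vectors. Let $J(\tau)$ be the complex span of the elements $\tau_*(K,y)$ with $K\in\cI$ and $y\in p_kR(\tau)p_l$. We shall use that $\cI$ is closed under sums, adjoints and composition with admissible operators.

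Let $S$ be the unilateral shift on $\ell^2(\N)$. For $a,b\in\N^{E^0}$, define a system
\[
T(a,b)=\bigl(S^{\oplus a_k}\oplus (S^*)^{\oplus b_k}\bigr)_{k\in E^0}.
\]

\begin{lem}\label{lem:graph}
Suppose that $c$ is a loop at $v$, and let $a$ be the row of $B_E$ at $v$. Then the extensions of the partial family to a Cuntz--Krieger $E$-family in $\fA$ are in bijection with the $T(a,0)$-pairs. For the universal family in $C^*(E)$ we have $R(\tau)=R_E$ and $J(\tau)=J(c,R_E)$.
\end{lem}
\begin{proof}
There are $a_k$ edges $e\ne c$ from $v$ to $k$, and we use them to index the summands of $H_k$. Given an $E$-family, set
\[
x=c,\qquad\tau(\delta_n\otimes e)=c^ne.
\]
Since $c^*c=p_v$ and $c^*e=0$, this is a frame, and the relations on the left of \eqref{eq:pair} hold. Those on the right read $c^*c=p_v$ and $p_v-cc^*=\sum_{e\ne c}ee^*$. Conversely, given a pair, put $c=x$ and $e=\tau(\delta_0\otimes e)$. Then $c^*e=\tau(S^*\delta_0\otimes e)=0$, the other relations at $v$ are immediate from \eqref{eq:pair}, and $\tau(\delta_n\otimes e)=c^ne$.

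The identity $R(\tau)=R_E$ holds by definition. An operator $K:H_l\to H_k$ in $\cI$ is a finite block matrix with entries $K^{ef}\in\cI$, and $\tau_*(K,y)=\sum_{e,f}\langle K^{ef},eyf^*\rangle_c$. As $q=\sum_{e\neq c}ee^*$, each element of $qR_Eq$ is a sum of elements $eyf^*$ with $y\in R_E$. Hence $J(\tau)=J(c,R_E)$.
\end{proof}

For operators or systems $X$ and $Y$, we write $X\approx Y$ if $Y=W^*XW+K$ with $W$ an admissible unitary and $K\in\cI$. For systems this is required at each vertex. The relation $\approx$ is an equivalence relation, and it respects finite direct sums and adjoints.

\begin{lem}\label{lem:perturb}
\hfill
\begin{itemize}
\item[i)] Let $Y=W^*XW+K$ be as above. Then
\[
(\tau,x)\longmapsto\bigl(\tau W,\ x+(\tau W)_*(K)\bigr)
\]
is a bijection from $X$-pairs to $Y$-pairs. It preserves $R(\tau)$ and $J(\tau)$, and changes $x$ by an element of $J(\tau)$.
\item[ii)] The map $(\tau,x)\mapsto(\tau,x^*)$ is a bijection from $X$-pairs to $X^*$-pairs.
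\end{itemize}
\end{lem}
\begin{proof}
Part ii) is clear. For i), observe that $(\tau W)_*(K',y)=\tau_*(WK'W^*,y)$. So $(\tau W,x)$ is a $W^*XW$-pair and $J(\tau W)=J(\tau)$, once we know that $R(\tau W)=R(\tau)$. The latter holds because $W$ has finite rows and columns. It remains to treat the case $W=1$. Put $x'=x+\tau_*(K)$. Then $x'\tau(\xi)=\tau((X+K)\xi)$, and similarly for the adjoints. By \eqref{eq:mult},
\[
p_v-x'^*x'=\tau_*(1-X^*X-X^*K-K^*X-K^*K)=\tau_*(1-Y^*Y),
\]
and similarly for $p_v-x'x'^*$. The inverse map subtracts $\tau_*(K)$.
\end{proof}

Next we use the relations at the other vertices. Suppose that partitions of the sets $I_k$ give decompositions $H_k=H'_k\oplus H''_k$ and $X_k=X'_k\oplus X''_k$, where $H''_k=0$ unless $k$ is regular and different from $v$. Define a system $\tilde X$ by
\[
\tilde H_l=H'_l\oplus\bigoplus_{r(f)=l}H''_{s(f)},\qquad
\tilde X_l=X'_l\oplus\bigoplus_{r(f)=l}X''_{s(f)}.
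\]
Write $\xi\otimes f$ for the copy of $\xi\in H''_{s(f)}$ in the summand indexed by $f$.

\begin{lem}\label{lem:expand}
There is a bijection $(\tau,x)\mapsto(\tilde\tau,x)$ from $X$-pairs to $\tilde X$-pairs. The frames $\tau$ and $\tilde\tau$ agree on the spaces $H'_k$, and for $\xi\in H''_k$ and $s(f)=k$ we have
\begin{equation}\label{eq:expand}
\tilde\tau(\xi\otimes f)=\tau(\xi)f,\qquad
\tau(\xi)=\sum_{s(g)=k}\tilde\tau(\xi\otimes g)\,g^*.
\end{equation}
Moreover $R(\tilde\tau)=R(\tau)$ and $J(\tilde\tau)=J(\tau)$.
\end{lem}
\begin{proof}
The relations $f^*g=\delta_{f,g}\,p_{r(f)}$ and $\sum_{s(g)=k}gg^*=p_k$ show that \eqref{eq:expand} defines mutually inverse maps between frames. The relations on the left of \eqref{eq:pair} correspond to each other, because $x$ multiplies on the left and the edges on the right. For $\xi,\eta\in H''_k$ we have
\[
\tau(\xi)\tau(\eta)^*=\sum_{s(g)=k}\tilde\tau(\xi\otimes g)\,\tilde\tau(\eta\otimes g)^*.
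\]
Hence $\tau_*(1-X^*X)=\tilde\tau_*(1-\tilde X^*\tilde X)$, and likewise for $1-XX^*$. This gives the bijection.

The equality $R(\tilde\tau)=R(\tau)$ is clear from \eqref{eq:expand}. To compare the spaces $J$, let $g$ run over the edges not emitted by $v$ and over the elements $p_k$, regarded as paths of length zero. Define an admissible operator $P_g:H_{s(g)}\to\tilde H_{r(g)}$ by sending $\xi'+\xi''$ to $\xi''\otimes g$ if $g$ is an edge, and to $\xi'$ otherwise. Then $\tau(\xi)=\sum_g\tilde\tau(P_g\xi)g^*$ and $\tilde\tau(\zeta)=\sum_g\tau(P_g^*\zeta)g$. It follows that
\[
\tau_*(K,y)=\sum_{g,h}\tilde\tau_*(P_gKP_h^*,\,g^*yh),\qquad
\tilde\tau_*(K,y)=\sum_{g,h}\tau_*(P_g^*KP_h,\,gyh^*),
\]
where the sums are finite. Thus $J(\tilde\tau)=J(\tau)$.
\end{proof}

\begin{rem}\label{rem:natural}
The bijections of Lemmas \ref{lem:graph}, \ref{lem:perturb} and \ref{lem:expand} commute with $*$-homomorphisms $\fA\to\fA'$.
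\end{rem}

\section{Changing the sign of a row}\label{sec:flip}

Corollary \ref{coro:absorb} says that $S^{\oplus i}\oplus(S^*)^{\oplus j}\approx S^{\oplus(i+1)}\oplus(S^*)^{\oplus(j+1)}$ whenever $i+j\ge1$. Applying it repeatedly at each vertex, we get
\begin{equation}\label{eq:absorb}
T(a,b)\approx T(a+n,b+n)\qquad\text{if }\ \supp n\subset\supp(a+b).
\end{equation}

\begin{proof}[Proof of Theorem \ref{intro:flip}]
The graphs $E$ and $F$ have the same partial families. By \eqref{eq:flipcond} we have $mA_E=mB_E+m=a'+a+m$. Consider the chain of systems
\begin{equation}\label{eq:chain}
T(a,0)\ \approx\ T(a+m,\,m)\ \leadsto\ T(a+m,\,a'+a+m)\ \approx\ T(0,a')=T(a',0)^*.
\end{equation}
The first equivalence holds by \eqref{eq:absorb}, because $\supp m\subset\supp a$. The middle step is $X\leadsto\tilde X$, where $X''=T(0,m)$ consists of the backward shifts. It replaces each backward shift at $k$ by one at $r(f)$ for every edge $f$ emitted by $k$, and so replaces $m$ by $mA_E$. The second equivalence holds by \eqref{eq:absorb}, because $\supp(a+m)\subset\supp a'$.

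Fix a partial family in a $C^*$-algebra $\fA$. The lemmas of Section \ref{sec:pairs}, applied along \eqref{eq:chain}, give a bijection $\Phi$ from its extensions to $F$-families onto its extensions to $E$-families. Applying $\Phi$ to the universal $F$-family, we get $\theta:C^*(E)\to C^*(F)$. Applying $\Phi^{-1}$ to the universal $E$-family, we get $\theta':C^*(F)\to C^*(E)$. By Remark \ref{rem:natural}, $\theta$ carries the image under $\Phi^{-1}$ of the universal $E$-family to the universal $F$-family. So $\theta\theta'$ is the identity, and likewise so is $\theta'\theta$. Both maps fix the partial family.

To write $\theta$ down, express the two equivalences in \eqref{eq:chain} as
\[
T(a,0)=W_1^*\,T(a+m,m)\,W_1+K_1,\qquad
T(a+m,mA_E)=W_2^*\,T(0,a')\,W_2+K_2.
\]
The operators $W_i$ and $K_i$ are built from those of Appendix \ref{sec:shift} by finitely many sums and products. Let $\sigma(\delta_n\otimes f)=d^nf$ be the frame of the universal $F$-family. Let $\rho$ be the frame which \eqref{eq:expand} determines from $\tilde\rho=\sigma W_2$. Then, for $e\ne c$ emitted by $v$,
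\begin{equation}\label{eq:formula}
\theta(c)=d^*+(\sigma W_2)_*(K_2)+(\rho W_1)_*(K_1),\qquad
\theta(e)=\rho\bigl(W_1(\delta_0\otimes e)\bigr).
\end{equation}
Every step preserves $R(\tau)$ and $J(\tau)$, and $\theta$ carries the frame of the universal $E$-family to $\rho W_1$. By Lemma \ref{lem:graph}, we obtain $\theta(R_E)=R_F$, $\theta(J(c,R_E))=J(d,R_F)$ and $\theta(c)-d^*\in J(d,R_F)$. Finally, $R_E$ and $c$ generate $L(E)$, and $R_F$ and $d$ generate $L(F)$.
\end{proof}

\begin{rem}\label{rem:inverse}
The spaces $J$ are self-adjoint. So if $\theta$ is of kind b), then $\theta^{-1}(d)-c^*\in J(c,R)$, and $\theta^{-1}$ is of kind b) too. Composing with algebraic isomorphisms on either side also preserves kind b).
\end{rem}

\begin{ex}\label{ex:o2}
Consider the graphs with adjacency matrices
\[
A_E=\begin{pmatrix}2&1\\2&4\end{pmatrix},\qquad A_F=\begin{pmatrix}2&2\\2&4\end{pmatrix}.
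\]
Then $F$ is the flip of $E$ at the first vertex, with $a=(1,1)$, $m=(0,1)$ and $a'=(1,2)$. The chain \eqref{eq:chain} is
\[
(S;\ S)\ \approx\ (S;\ S^{\oplus2}\oplus S^*)\ \leadsto\ \bigl(S\oplus S^{*\oplus2};\ S^{\oplus2}\oplus S^{*\oplus4}\bigr)\ \approx\ (S^*;\ S^{*\oplus2}).
\]
Here $\det(I-A_E)=1$ and $\det(I-A_F)=-1$. Both graphs have trivial $K_0$, so the moves of Franks give algebraic isomorphisms $C^*(E)\cong\cO_{2-}$ and $C^*(F)\cong\cO_2$; see Theorem \ref{thm:franks}. Thus \eqref{eq:formula} is an isomorphism $\cO_{2-}\cong\cO_2$. It sends eight of the nine edges of $E$ into $L(F)$.
\end{ex}

\section{Simple purely infinite graphs}\label{sec:spi}

For an spi graph $E$, the group $K_0(C^*(E))$ is the quotient of $\Z^{E^0}$ by the rows of $B_E$, and $K_1(C^*(E))=\{z\in\Z^{E^0}:zB_E=0\}$. If $K_0$ is finite, then its order is $|\det(I-A_E)|$ and $K_1=0$. Otherwise the determinant vanishes. The case of equal determinants is covered by the following known result, which rests on the flow equivalence theorems of Franks \cite{franks} and Huang \cite{huang}; compare \cite{alps}.

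\begin{thm}\label{thm:franks}
Let $E$ and $F$ be finite spi graphs with $\det(I-A_E)=\det(I-A_F)$. Then every isomorphism $K_0(C^*(E))\to K_0(C^*(F))$ which preserves $[1]$ is induced by an algebraic isomorphism.
\end{thm}
\begin{proof}
The algebra $L(E)$ is the Steinberg algebra of the graph groupoid, so an isomorphism of graph groupoids induces an algebraic isomorphism. Suppose first that $E$ and $F$ are strongly connected. By \cite[Theorem 4.1]{matsu}, the given map is induced by a diagonal preserving isomorphism $C^*(E)\to C^*(F)$. This determines an isomorphism of groupoids with the same effect on the diagonal; see \cite[Theorem 2.3]{mm}. Diagonal projections generate $K_0$, so the resulting algebraic isomorphism induces the given map.

In general, all cycles of $E$ lie in one strongly connected subgraph $E'$, which has the same determinant as $E$. The groupoid of $E$ is isomorphic to the reduction of that of $E'$ to a nonempty clopen set. Such reductions are determined by the determinant and the pair $(K_0,[1])$ \cite[Theorem 6.2]{matui}, and each value of this invariant is realized by a strongly connected graph \cite[Lemma 3.7]{mm}. This reduces the theorem to the first case.
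\end{proof}

The next lemma provides convenient models. We write $\ep_k$ for the standard basis vectors.

\begin{lem}\label{lem:model}
Let $G$ be a finitely generated abelian group of rank $t$, and let $u\in G$. There is an spi graph $E_0$ with vertices $0,\dots,n-1$, where $n\ge t+2$, such that $(K_0(C^*(E_0)),[1])\cong(G,u)$ and the following hold for $B=B_{E_0}$.
\begin{itemize}
\item[i)] The rows $0,\dots,t$ of $B$ are all equal to a vector $\beta$, whose entries are positive and include a $1$.
\item[ii)] Each of the remaining rows exceeds $\beta$ in every entry.
\item[iii)] The vectors $z_j=\ep_j-\ep_0$, $1\le j\le t$, form a basis of $\{z:zB=0\}$.
\end{itemize}
\end{lem}
\begin{proof}
Choose generators $g_1,\dots,g_l$ of $G$ with $l\ge1$, and put $n=2l+3$. Map the basis of $\Z^n$ to $g_1,\dots,g_l,-g_1,\dots,-g_l,u,u,-u$. Then $(1,\dots,1)$ maps to $u$. The kernel has rank $n-t$ and contains the primitive vector $\beta=(1,\dots,1,2)$. Extend $\beta$ to a basis $\beta,\beta^{(t+1)},\dots,\beta^{(n-1)}$ of the kernel. After adding multiples of $\beta$, we may assume that all $\beta^{(i)}-\beta$ have positive entries. Let $B$ have $t+1$ rows equal to $\beta$, followed by the $\beta^{(i)}$.
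\end{proof}

\begin{prop}\label{prop:k0}
Let $E$ and $F$ be finite spi graphs. Every isomorphism $K_0(C^*(E))\to K_0(C^*(F))$ which preserves $[1]$ is induced by an isomorphism of kind a) or b).
\end{prop}
\begin{proof}
Identify both pointed groups with $(G,u)$ by means of the given map. By Theorem \ref{thm:franks}, we may assume that $G$ is finite and that the determinants are opposite. Take $E_0$ as in Lemma \ref{lem:model}, with $t=0$. Let $E_1$ be its flip at the vertex $0$ with $m=\ep_1$; condition \eqref{eq:flipcond} holds by ii). The determinants of $E_0$ and $E_1$ are $|G|$ and $-|G|$, in some order. So one of them agrees with that of $E$, and the other with that of $F$. Now compose the isomorphism of Theorem \ref{intro:flip}, or its inverse, with two isomorphisms from Theorem \ref{thm:franks}.
\end{proof}

Proposition \ref{prop:k0} contains R\o rdam's theorem. To control homotopy classes we follow Cuntz \cite{cuhomo}. Recall from \cite{cuntz} that in a unital simple purely infinite $C^*$-algebra, nonzero projections with the same $K_0$-class are equivalent, and $K_1$ is the group of components of the unitary group.

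Let $E$ be spi and $\fA=C^*(E)$. Call an endomorphism $\phi$ of $\fA$ \emph{based} if it fixes every $p_k$. In that case $u_k(\phi)=\sum_{s(e)=k}\phi(e)e^*$ is a unitary of $p_k\fA p_k$, and $\phi(e)=u_{s(e)}(\phi)\,e$. Every family of unitaries of the corners $p_k\fA p_k$ arises in this way. Put $\mu_k(\phi)=[u_k(\phi)]\in K_1(\fA)$.

\begin{lem}\label{lem:based}
\hfill
\begin{itemize}
\item[i)] Based endomorphisms with the same classes $\mu_k$ are homotopic.
\item[ii)] For based $\phi$ and $\psi$, we have $\mu_k(\phi\psi)=\phi_*(\mu_k(\psi))+\mu_k(\phi)$.
\item[iii)] A unital endomorphism which is the identity on $K_0$ has the form $\Ad(y)\circ\phi$, with $y\in\fA$ unitary and $\phi$ based.
\end{itemize}
\end{lem}
\begin{proof}
For i), connect the unitaries within each corner. Part ii) follows from $u_k(\phi\psi)=\phi(u_k(\psi))\,u_k(\phi)$. For iii), let $y$ be a sum of partial isometries from the projections $p_k$ to their images.
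\end{proof}

Now let $E_0$ be as in Lemma \ref{lem:model}, with $t\ge1$, and put $\fA=C^*(E_0)$. For $0\le j\le t$, choose a loop $c_j$ at $j$. By i), the other edges emitted by $j$ can be labelled $e_{j,\alpha}$, with the index set and the ranges independent of $j$. For $1\le j\le t$, put
\[
h_j=\sum_\alpha e_{j,\alpha}e_{0,\alpha}^*,\qquad w_j=c_j+h_j+c_0^*.
\]
Then $w_j$ is a unitary of the corner of $L(E_0)$ given by $p_0+p_j$.

The identification of $K_1(\fA)$ with $Z=\{z:zB=0\}$ is the index map of the Toeplitz extension $\cT\to\fA$. Its kernel is a sum of copies of $\cK$, one for each gap projection $\gamma_k=p_k-\sum_{s(e)=k}ee^*$. In $\cT$, the formula for $w_j$ gives a partial isometry with initial projection $p_0+p_j-\gamma_0$ and final projection $p_0+p_j-\gamma_j$. So we may normalize the sign to have $[w_j]=z_j$. In particular, every class in $K_1(\fA)$ contains a unitary of $L(E_0)$.

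For based $\phi$, let $U(\phi)$ be the integer matrix with rows $\ep_k+\mu_k(\phi)$. We have
\[
\phi(w_j)=(u_j(\phi)+p_0)\,w_j\,(p_j+u_0(\phi)^*),
\]
so $\phi_*(z_j)=z_j+\mu_j(\phi)-\mu_0(\phi)$. This says that $\phi_*(z)=zU(\phi)$ for $z\in Z$. By Lemma \ref{lem:based} ii), it follows that $U(\phi\psi)=U(\psi)U(\phi)$. Let $\Gamma\subset GL_n(\Z)$ be the group of matrices which preserve $Z$ and act as the identity on $\Z^n/Z$. If $\phi_*$ is bijective on $K_1$, then $U(\phi)\in\Gamma$, and $\det U(\phi)$ is the determinant of $\phi_*$ on $Z$.

\begin{lem}\label{lem:plus}
Every element of $\Gamma$ of determinant $1$ equals $U(\phi)$ for a based algebraic automorphism $\phi$.
\end{lem}
\begin{proof}
The matrices so obtained form a group, so it suffices to realize generators. Given a vertex $l$ and $1\le j\le t$, choose edges $g$ from $l$ to $0$ and $g'$ from $l$ to $j$. Then
\[
y_{l,j}=(g+g')\,w_j\,(g+g')^*+p_l-gg^*-g'g'^*
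\]
is a unitary of $p_lL(E_0)p_l$ of class $z_j$.

Let $k\notin\{0,j\}$ and let $f$ be an edge from $k$ to $0$. The element $y_{0,j}$ involves no edge emitted by $k$. So $f\mapsto fy_{0,j}$, with all other edges fixed, defines an algebraic automorphism, with inverse $f\mapsto fy_{0,j}^*$. It has $\mu_k=z_j$ and $\mu_i=0$ for $i\ne k$.

Consider the basis of $\Z^n$ formed by $z_1,\dots,z_t$, $\ep_0$, and the $\ep_k$ with $k>t$. For $1\le k\le t$, the automorphism just defined sends $z_k$ to $z_k+z_j$ and fixes the rest of this basis. These automorphisms give all of $SL(Z)$. For $k>t$, it sends $\ep_k$ to $\ep_k+z_j$ and fixes the rest.

It remains to move $\ep_0$ by $z_j$ while acting trivially on $Z$. Choose $l$ with $\beta_l=1$. Conjugation by $y_{l,j}+1-p_l$ is based, and it has $\mu_k=(\delta_{k,l}-(A_{E_0})_{kl})z_j=-B_{kl}z_j$. Thus $\mu_0=\dots=\mu_t=-z_j$, as required.
\end{proof}

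Take $v=1$ and $m=2\ep_0$ in \eqref{eq:flipcond}. Then $a'=2\beta-\beta=\beta$, so $E_0$ is a flip of itself. Theorem \ref{intro:flip}, with $c=d=c_1$, gives a based automorphism $\theta_0$ of $\fA$.

\begin{lem}\label{lem:minus}
We have $\det U(\theta_0)=-1$.
\end{lem}
\begin{proof}
For $j\ge2$, $\theta_0$ fixes $w_j$. So it suffices to show that the coordinate of $z_1+(\theta_0)_*(z_1)$ at the vertex $1$ is zero.

Write $R=R_{E_0}$ and $c=c_1$. We have $\theta_0(w_1)=c^*+\kappa+\theta_0(h_1)+c_0^*$, where $\kappa\in J(c,R)\subset\overline R$ and $\theta_0(h_1)\in Rp_0$. Also $c^*c=p_1$, $c^*h_1=c^*c_0^*=0$ and $p_0c=0$. Finally $\kappa c\in\overline R$, as one sees from \eqref{eq:op}. Expanding the product, we find that the unitary $\theta_0(w_1)w_1$ lies in $\overline R$.

Let $E^\circ$ be the graph obtained from $E_0$ by replacing the edges emitted by $1$ with one edge for each path $c^ne_{1,\alpha}$. Every vertex of $E^\circ$ emits at least two edges, so $\overline R\cong C^*(E^\circ)$ by the Cuntz--Krieger uniqueness theorem \cite{dt}. Let $\cT_1$ be the quotient of $\cT$ by the gap projections $\gamma_k$ with $k\ne1$. The generators of $R$, read in $\cT_1$, form an $E^\circ$-family. Hence the inclusion $\overline R\to\fA$ lifts to $\cT_1$, and the index map of $\cT_1\to\fA$ kills $[\theta_0(w_1)w_1]$. By naturality, that index map is the coordinate at the vertex $1$.
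\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:lift}]
Suppose first that $K_0(C^*(E))$ is finite. Proposition \ref{prop:k0} gives an isomorphism $\theta$ of kind a) or b) with the same effect on $K_0$ as $\xi$. Since $K_1=0$, parts i) and iii) of Lemma \ref{lem:based} show that $\theta^{-1}\xi$ is homotopic to the identity.

Now suppose that $K_0(C^*(E))$ is infinite. All determinants involved are then zero. By Theorem \ref{thm:franks}, we may assume that $E=F=E_0$ and that $\xi$ is the identity on $K_0$. Write $\xi=\Ad(y)\circ\phi$ with $\phi$ based. The unitary $y$ is homotopic to a unitary $y'\in L(E_0)$, and $U(\phi)\in\Gamma$. By Lemmas \ref{lem:plus} and \ref{lem:minus}, there is a based algebraic automorphism $\psi$ such that $U(\phi)$ equals $U(\psi)$ or $U(\psi\theta_0)$. By Lemma \ref{lem:based} i), $\xi$ is homotopic to $\Ad(y')\psi$ or to $\Ad(y')\psi\theta_0$. The former is of kind a) and the latter of kind b).
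\end{proof}

\section{Arbitrary finite graphs}\label{sec:general}

Write $\sim$ for the equivalence relation generated by the moves (S), (R), (O) and (I) of \cite{errs}, and $\simeq$ for the one generated by these moves and flips. We shall use only the following standard consequences of the four moves; see \cite[Section 2]{errs} and \cite{sor}. Rows and columns are those of $B_E$, and $j\ne k$.
\begin{itemize}
\item[(1)] If there is an edge from $j$ to a regular vertex $k$, one may add row $k$ to row $j$. This replaces that edge $g$ by the paths $gf$ of length two.
\item[(2)] If there is an edge from $j$ to $k$, and $j$ emits at least two edges, one may add column $j$ to column $k$.
\item[(3)] A regular vertex which is not a source and supports no loop may be \emph{collapsed}. That is, it is deleted, and the paths of length two through it become edges.
\end{itemize}
Operation (1) is also allowed when $k$ is reached from $j$ by a simple path whose vertices other than $j$ have nonnegative rows. Indeed, add the rows along the path in order, and then subtract the intermediate ones in reverse order. Each subtraction is the inverse of an instance of (1).

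Recall the remaining two moves. A \emph{return path} at $u$ is a closed path which meets $u$ only at its ends. If $u$ has two distinct return paths, the \emph{Cuntz splice} (C) adds two vertices $u_1,u_2$, a loop at each of them, and one edge in each direction between $u$ and $u_1$ and between $u_1$ and $u_2$.

For the move (P), let $u$ be a vertex whose only return path is a loop, and suppose that this loop has an exit. Let $\Sigma$ be the set of the other vertices receiving an edge from $u$, and suppose that each $w\in\Sigma$ has two distinct return paths. The move performs a Cuntz splice at every $w\in\Sigma$, and adds two edges from $u$ to $w_2$ for each edge from $u$ to $w$.

By \cite[Theorem 3.1]{errs}, graphs with finitely many vertices whose $C^*$-algebras are stably isomorphic are related by the six moves and their inverses. All of these preserve the class of finite graphs.

\begin{prop}\label{prop:C}
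If $F$ is a Cuntz splice of $E$, then $F\simeq E$.
\end{prop}
\begin{proof}
Fix two distinct return paths of $E$ at $u$. If one of them is not a loop, apply (1) to its first edge, both in $E$ and in $F$. This shortens it, keeps the two paths distinct, and commutes with the splice. So we may assume that $u$ supports two loops in $E$. Thus the row $b$ of $B_E$ at $u$ is nonnegative, and $b_u\ge1$.

We display the rows of $B_F$ at $u$, $u_1$ and $u_2$, separating the columns of $E$ from the two new ones. The other rows vanish in the new columns, and they do not change in what follows.
\[
\begin{pmatrix}b&1&0\\ \ep_u&0&1\\ 0&1&0\end{pmatrix}
\sim
\begin{pmatrix}b&1&0\\ \ep_u&0&1\\ b&2&0\end{pmatrix}
\simeq
\begin{pmatrix}b&1&0\\ \ep_u&0&1\\ 2b&1&0\end{pmatrix}
\sim
\begin{pmatrix}b&1&0\\ \ep_u&0&1\\ b&0&0\end{pmatrix}.
\]
The first step adds row $u$ to row $u_2$, along the path $u_2,u_1,u$. The second is the flip at $u_2$ with $m=3\ep_u$. The third subtracts row $u$ from row $u_2$. We continue from the last matrix:
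\[
\sim
\begin{pmatrix}0&1&0\\ \ep_u&0&1\\ b&0&0\end{pmatrix}
\sim
\begin{pmatrix}0&1&0\\ 0&0&1\\ b&0&0\end{pmatrix}
\sim
\begin{pmatrix}0&1&0\\ 0&-1&1\\ b&0&0\end{pmatrix}.
\]
These steps are the inverses of adding row $u_2$ to row $u$ along $u,u_1,u_2$, of adding column $u_2$ to column $u$, and of adding row $u$ to row $u_1$ along $u_1,u_2,u$.

Now $u_1$ has no loop. Collapsing it leaves the rows $(0,1)$ at $u$ and $(b,0)$ at $u_2$. Since $b_u\ge1$, we may subtract the first from the second, which becomes $(b,-1)$. Collapsing $u_2$ then gives $E$.
\end{proof}

\begin{prop}\label{prop:P}
If $F$ is obtained from $E$ by a move {\rm(P)}, then $F\simeq E$.
\end{prop}
\begin{proof}
Let $E'$ be obtained from $E$ by a Cuntz splice at each $w\in\Sigma$. By Proposition \ref{prop:C}, $E'\simeq E$. Write $B_k$ for the rows of $B_{E'}$, and put $b=B_u$. Thus $b\ge0$ and $\supp b=\Sigma$. The graphs $E'$ and $F$ differ only in the row at $u$. Since $B_{w_1}=\ep_w+\ep_{w_2}$, that row of $B_F$ is
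\[
b'=b+2\sum_{w\in\Sigma}b_w\,\ep_{w_2}=2\sum_{w\in\Sigma}b_wB_{w_1}-b.
\]
No return path at a vertex of $\Sigma$ passes through $u$. So we may apply (1) in both graphs, along return paths of $E$, until every $w\in\Sigma$ supports a loop. This keeps the edges from $w$ to $w_1$, and does not affect the rows at $u$, $w_1$ and $w_2$. We continue to write $B_k$ for the rows.

Let $\Sigma'=\Sigma\cup\{w_1,w_2:w\in\Sigma\}$ and $\nu=\sum_{k\in\Sigma'}B_k$. The rows in this sum are nonnegative, and $\Sigma'\subset\supp\nu$. By (1) we may add $\nu$ to the row at $u$, in both graphs. The resulting rows $a=b+\nu$ and $a'=b'+\nu$ both have support $\supp\nu$. Moreover
\[
a+a'=2\sum_{k\in\Sigma'}B_k+2\sum_{w\in\Sigma}b_wB_{w_1}.
\]
Hence \eqref{eq:flipcond} holds with a vector $m$ supported on $\Sigma'$, and the two graphs differ by a flip.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:general}]
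If $E\simeq F$, then the $C^*$-algebras are stably isomorphic, by Theorem \ref{intro:flip} and the invariance under the four moves. The converse follows from \cite[Theorem 3.1]{errs} and Propositions \ref{prop:C} and \ref{prop:P}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{intro:closure}]
There are countably many flips. For each of them, write $\theta(c)-d^*$ and $\theta^{-1}(d)-c^*$ as finite sums of elements \eqref{eq:op}, with $y$ in $R_F$ and $R_E$ respectively. Let $\cS$ consist of all the operators $K$ which occur.

If $\theta$ is algebraic or comes from a flip, then $\theta(L(E))\subset L(F)^\sharp$. Because $*$-homomorphisms commute with the operations \eqref{eq:op}, it follows that $\theta(L(E)^\sharp)\subset L(F)^\sharp$. The same applies to $\theta^{-1}$, so equality holds. The isomorphisms constructed in Proposition \ref{prop:k0} and Theorem \ref{intro:lift} are composites of such maps and their inverses, and i) follows.

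The same argument works after stabilization. The four moves give $*$-isomorphisms between the algebras $M_\infty L(-)$ which extend to the completions \cite{crs}. So ii) follows from Theorem \ref{intro:general}.

Finally, $L(E)$ has countable dimension, and so is $\sigma$-compact. Each operation \eqref{eq:op} is defined on a closed set of pairs $(c,y)$, where it is a locally uniform limit of polynomials. Hence each of the countably many steps that generate $L(E)^\sharp$ preserves $\sigma$-compactness.
\end{proof}

\appendix

\section{Absorbing the bilateral shift}\label{sec:shift}

Let $V$ be the bilateral shift on $\ell^2(\Z)$. The next lemma is an effective form of the theorem of Deddens and Stampfli \cite{ds}, obtained by Berg's technique \cite{berg}.

\begin{lem}\label{lem:berg}
We have $S\oplus V\approx S$.
\end{lem}
\begin{proof}
Put $X=S\oplus V$, and let $(\alpha_n)_{n\ge0}$ and $(\beta_n)_{n\in\Z}$ be the two standard bases. For $j\ge1$, $N=2^j$ and $0\le i\le N$, put
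\[
y^j_i=\beta_{2N+i},\qquad
x^j_i=\begin{cases}\alpha_{2N+i}&\text{if $j$ is odd,}\\ \beta_{-3N+i}&\text{if $j$ is even.}\end{cases}
\]
These basis vectors are all distinct, and $Xx^j_i=x^j_{i+1}$ and $Xy^j_i=y^j_{i+1}$ for $i<N$. Rotate the plane of $x^j_i$ and $y^j_i$ through the angle $2\arctan(i/N)$:
\[
\tilde x^j_i=\frac{(N^2-i^2)\,x^j_i+2Ni\,y^j_i}{N^2+i^2},\qquad
\tilde y^j_i=\frac{(N^2-i^2)\,y^j_i-2Ni\,x^j_i}{N^2+i^2}.
\]
For $i=0$ nothing changes, while $\tilde x^j_N=y^j_N$ and $\tilde y^j_N=-x^j_N$. Form a new orthonormal basis by replacing $x^j_i$ and $y^j_i$ with $\tilde x^j_i$ and $\tilde y^j_i$, for all $j$ and all $i<N$. Define an isometry $X'$ by
\[
X'\tilde x^j_i=\tilde x^j_{i+1},\qquad X'\tilde y^j_i=\tilde y^j_{i+1}\qquad(i<N),
\]
and by $X'=X$ on the other basis vectors.

Consecutive angles differ by at most $2/N$. Hence $X-X'$ is an orthogonal sum of blocks, the $j$th of which has rank at most $2^{j+1}$ and norm at most $2^{1-j}$. So fewer than $2^{j+2}$ of its singular values exceed $2^{-j}$, and $X-X'\in\cI$.

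Up to signs, $X'$ maps each vector of the new basis to another one. Its orbits follow those of $X$, with one exception: an orbit which enters at $x^j_0$ runs through the $\tilde x^j_i$ and exits at $y^j_N$, and one which enters at $y^j_0$ runs through the $\tilde y^j_i$ and exits at $x^j_N$. The orbit of $\alpha_0$ therefore meets the entry points in the order
\[
x^1_0,\ y^2_0,\ y^1_0,\qquad\text{and then}\qquad x^j_0,\ y^{j+1}_0,\ x^{j-1}_0,\ y^j_0\qquad(j=3,5,7,\dots).
\]
Every entry point appears in this list, so the orbit passes through every rotated vector and every exit point. Each remaining basis vector lies on a finite segment which starts at $\alpha_0$ or at an exit point and runs up to the next entry point. Thus the orbit of $\alpha_0$ exhausts the new basis.

Consequently $W\delta_n=(X')^n\alpha_0$ defines a unitary with $X'W=WS$. Its matrix is rational and has at most two nonzero entries in each row and column. Finally, $S=W^*XW+W^*(X'-X)W$.
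\end{proof}

\begin{coro}\label{coro:absorb}
If $i+j\ge1$, then $S^{\oplus i}\oplus(S^*)^{\oplus j}\approx S^{\oplus(i+1)}\oplus(S^*)^{\oplus(j+1)}$.
\end{coro}
\begin{proof}
Splitting $\Z$ into its nonnegative and negative parts shows that $V$ differs from $S\oplus S^*$ by a matrix unit. So $S\approx S\oplus S\oplus S^*$ by Lemma \ref{lem:berg}. Taking adjoints gives $S^*\approx S^*\oplus S^*\oplus S$.
\end{proof}

\begin{rem}
In Lemma \ref{lem:berg} the error cannot be of trace class. Otherwise, adding a copy of $S^*$ to both sides would make $V\oplus V$ unitarily equivalent to $V$ modulo the trace class. This is ruled out by the Kato--Rosenblum theorem for unitaries, as the two absolutely continuous spectra have different multiplicities. So the range $p>1$ is the best that this construction can give.
\end{rem}

\end{document}
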